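\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\St}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gap}{\mathrm{gap}}

\title{A necessary and sufficient path condition for exponential ergodicity of weakly reversible stochastic reaction networks}
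\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a weakly reversible stochastic mass-action system converges exponentially fast to its stationary distribution. The chain is exponentially ergodic on a communicating class if and only if the class has no \emph{traps at infinity}. This obstruction is defined by paths of reactions, and involves neither the rate constants nor the stationary distribution. For complex-balanced systems its absence is also equivalent to a positive spectral gap, so the sufficient conditions of Anderson, Cappelletti, Fan and Kim are replaced by a characterization. We deduce that a weakly reversible network is exponentially ergodic, for all rate constants, if it is open, or if it is bimolecular with one linkage class. Finally, we show by an example that without complex balance an exponentially ergodic network can fail to converge exponentially in $L^2$.
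\end{abstract}

\noindent\textbf{AMS subject classifications:} 60J27, 60J28, 92C42

\section{Introduction}

Let $X$ be an ergodic continuous-time Markov chain on a countable set $\St\subset\Z^d$, with semigroup $P_t$ and stationary distribution $\pi$. How can one tell from the transition rates whether the law of $X(t)$ approaches $\pi$ exponentially fast? We call $X$ \emph{exponentially ergodic} if there are $\eta>0$ and finite constants $C_x$ with
\begin{equation}\label{eq:TV}
\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}\le C_xe^{-\eta t},\qquad x\in\St,\ t\ge0.
\end{equation}
We call it \emph{exponentially ergodic in $L^2$} if there is $\eta>0$ with
\begin{equation}\label{eq:L2}
\|P_tf-\pi(f)\|_{L^2(\pi)}\le e^{-\eta t}\|f-\pi(f)\|_{L^2(\pi)},\qquad f\in L^2(\pi),\ t\ge0 .
\end{equation}
Property \eqref{eq:L2} implies \eqref{eq:TV}, and for non-reversible chains the converse can fail \cite{KM}.

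We study this question for stochastic reaction networks. Anderson, Cappelletti, Fan and Kim \cite{ACFK} introduced a path method for bounding the spectral gap. With it they proved \eqref{eq:L2} for complex-balanced networks that are open, meaning that every species has an inflow and an outflow, and for networks in which these flows are suitably catalyzed. Their method needs estimates on $\pi$. They also found a complex-balanced network with no spectral gap. Other sufficient conditions for \eqref{eq:TV} are known for one species \cite{XHW}, for two classes of bimolecular networks \cite{AK23}, and for first-order endotactic networks \cite{Xu}. In the opposite direction, Kim and Kim \cite{KK} showed that certain dominant cycles of reactions rule out \eqref{eq:TV}, and Fan, Kim and Yuan \cite{FKY} proved slow mixing caused by such behavior at the boundary. To our knowledge no characterization was available, even for complex-balanced networks.

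The natural setting for a characterization is the class of weakly reversible networks, which contains the complex-balanced ones. Their positive recurrence, conjectured in \cite{AK18}, was recently proved by Cappelletti and Cuniberti \cite{CC} and by Peng, Deng, Zou and Li \cite{PDZL}. Our main result, Theorem \ref{thm:main}, reads as follows.

\smallskip
{\it A weakly reversible stochastic reaction network is exponentially ergodic if and only if it has no traps at infinity.}
\smallskip

\noindent
In particular, exponential ergodicity does not depend on the rate constants. For complex-balanced systems, Theorem \ref{thm:CB} shows that the same condition characterizes \eqref{eq:L2}. Example \ref{ex:L2} shows that this last statement does not extend to all weakly reversible networks. Our results are qualitative, in that we do not compute $\eta$, and they concern only rates comparable to mass-action rates.

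Several ingredients of the proof come from earlier work. The min--max height in Proposition \ref{prop:key} is essentially the height of \cite{CC} and the level of \cite{PDZL}. Those papers also use Dickson's lemma to bound the number of reactions needed to lower the height. Lemma \ref{lem:tilt} plays the role that the affine approximation lemma of \cite{OAI} plays there. That lemma matches species weights to the logarithms of the counts up to a small multiple of $\ln|x|$, which costs a small power of $|x|$ in the rates. We cannot afford this loss, because the dividing line for \eqref{eq:TV} is an escape rate of order one, and simple networks lie exactly on it (Example \ref{ex:motivation}). We therefore select the weights with a bounded error. We then control all the resulting scales at once by spanning trees, whose finiteness (Lemma \ref{lem:tree}) is a version of the finiteness of the Gr\"obner fan \cite{MR}.

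Section \ref{sec:main} contains the model, the main theorem and its proof. Section \ref{sec:appl} contains the applications and examples. Two technical lemmas are proved in the appendices.

\section{Main analytical results}\label{sec:main}

\subsection{Models and methods}

\subsubsection{The model}

We write $\N=\Z_{\ge0}$, $|\cdot|$ for the $\ell^1$ norm, $\one=(1,\dots,1)$, $\one_J=\sum_{i\in J}e_i$, and
\[
\ell(x)=(\ln(x_1+1),\dots,\ln(x_d+1)).
\]
Inequalities between vectors are coordinatewise. \emph{Dickson's lemma} says that every sequence in $\N^d$ has a nondecreasing subsequence. Hence every subset of $\N^d$ has finitely many minimal elements, and every increasing sequence of upward closed subsets is eventually constant.

A reaction network on species $X_1,\dots,X_d$ is a finite directed graph without loops. Its vertices $y\in\mathcal C\subset\N^d$ are the \emph{complexes}, its arrows $y\to y'$ are the \emph{reactions}, and its connected components are the \emph{linkage classes}. Throughout, the network is \emph{weakly reversible}: every reaction lies on a directed cycle.

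A \emph{reaction edge} is a pair $e=(z,y\to y')$ with $z\in\N^d$. It leads from the state $x=z+y$ to the state $z+y'$, and $z(e)=z$ is its \emph{remainder}. The chain $X$ jumps along $e$ at rate
\begin{equation}\label{eq:rates}
q(e)=\kappa_{y\to y'}(x)\prod_{i=1}^d\frac{x_i!}{z_i!},
\end{equation}
where the functions $\kappa_{y\to y'}$ are bounded above and away from zero. Mass-action kinetics is the case of constant $\kappa_{y\to y'}$. Since $q(e)$ is comparable to $e^{\ell(x)\cdot y}$, there is a constant $C$ with
\begin{equation}\label{eq:compare}
\big|\ln q(e)-r\cdot(x-z(e))\big|\le C\big(1+|\ell(x)-r|\big)\qquad\text{for all }r\in\R^d .
\end{equation}
Let $q(x,x')$ be the total rate from $x$ to $x'\neq x$, let $q_x=-q(x,x)$ be the total rate out of $x$, and let $\A$ be the generator. For a finitely supported measure $\nu$ we put $(\nu\A)(x')=\sum_x\nu(x)q(x,x')$.

Two facts will be used constantly. First, every reaction edge lies on a directed cycle of edges \emph{with the same remainder}. So communicating classes are closed, and any path can be retraced using the same remainders. Second, a path can be translated by any $t\in\N^d$, which adds $t$ to all its remainders.

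\begin{defn}\label{def:trap}
Let $w\in\R^d_{\ge0}$. A state $x$ is a \emph{$w$-trap} if no path of reaction edges satisfying $w\cdot z(e)\le w\cdot x$ leads from $x$ to a state $x'$ with $w\cdot x'<w\cdot x$. A communicating class $\St$ has \emph{traps at infinity} if there are a nonzero $w\in\N^d$ and $w$-traps $x^{(n)}\in\St$, $n\ge1$, with
\[
\ell(x^{(n)})=w\ln n+O(1).
\]
The last condition says that $x^{(n)}_i+1$ is of order $n^{w_i}$ for each $i$. \hfill$\triangle$
\end{defn}

By translation, every state below a $w$-trap is a $w$-trap.

\subsubsection{Methods: return times, spanning trees and tilted measures}

The following criteria are classical; see \cite{Tw} and \cite[Chapter 4]{Chen}.

\begin{lem}\label{lem:classical}
For an irreducible, non-explosive, positive recurrent chain and any state $o$, the following are equivalent.
\begin{enumerate}[(i)]
\item The chain is exponentially ergodic.
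\item The return time to $o$ has a finite exponential moment.
\item There are $\lambda>0$ and $W:\St\to[1,\infty)$ with $\A W\le-\lambda W$ on $\St\setminus\{o\}$.
\end{enumerate}
\end{lem}

Next we enlarge the graph of reaction edges. Add a vertex $*$, and join each $x\in\N^d$ to $*$ by a \emph{virtual edge}. Given $L\in\N$, assign to this edge the remainder $x+L\one$. Translations act on virtual edges in the obvious way and fix $*$. Paths, cycles and trees in the enlarged graph ignore orientation. A \emph{root} of a spanning tree is a state whose virtual edge belongs to the tree. Cones of a fan are taken to be relatively open.

\begin{lem}\label{lem:tree}
There is an integer $L_0\ge1$ with the following property. For each $L\in\{0,L_0\}$ there are a finite rational simplicial fan with support $\R^d_{\ge0}$, and for each of its cones $F$ a spanning tree $\T_F$, such that:
\begin{enumerate}[(i)]
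\item the signs of $r_i$ and of $r_i-r_j$ are constant for $r\in F$;
\item if $e$ lies on the path in $\T_F$ between the endpoints of an edge $f$, then $v\cdot z(e)\le v\cdot z(f)$ for all $v\in\overline F$;
\item for $w\in F$, every root of $\T_F$ is a $w$-trap if $L=0$, and minimizes $w\cdot x$ over its communicating class if $L=L_0$.
\end{enumerate}
\end{lem}

Call a sequence $r_k\in\R^d_{\ge0}$ \emph{separated} if, for each $u\in\Q^d$, either $u\cdot r_k=0$ for all large $k$ or $|u\cdot r_k|\to\infty$.

\begin{lem}\label{lem:tilt}
Let $\theta>0$, and let $\nu_k$ be nonzero finitely supported measures on $\N^d$. Along a subsequence there is a separated sequence $r_k$ such that the probability measures $\mu_k(x)\propto\nu_k(x)e^{\theta r_k\cdot x}$ satisfy
\[
\sup_k\sum_x\mu_k(x)\,e^{p|\ell(x)-r_k|}<\infty\qquad\text{for every }p>0 .
\]
\end{lem}

These two lemmas are proved in Appendices \ref{app:tree} and \ref{app:tilt}.

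\subsection{The main result and its key ingredient}

We first explain Definition \ref{def:trap} informally. Suppose that $x_i\approx n^{w_i}$ and that states have weights $1/\prod_i x_i!$. Then an edge near $x$ with remainder $z$ carries a flux of about $n^{w\cdot x-w\cdot z}$ times the weight of $x$. The definition thus allows exactly the edges that, seen from $x$, are crossed at a rate of order at least one.

\begin{example}\label{ex:motivation}
We compare two networks from \cite{ACFK}, with $w=(1,0)$. For
\[
\emptyset\rightleftarrows X_2\rightleftarrows X_1+X_2,
\]
the path $(n,0)\to(n,1)\to(n-1,1)$ has remainders $(n,0)$ and $(n-1,0)$. So $(n,0)$ is not a trap, although it is left only at rate of order one. For
\[
\emptyset\rightleftarrows X_1+X_2,\qquad X_2\rightleftarrows2X_2,
\]
the allowed edges lead from $(n,0)$ only to $(n+1,1)$ and back. So the states $(n,0)$ are traps at infinity. \hfill$\triangle$
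\end{example}

\begin{thm}\label{thm:main}
Let $\St$ be a communicating class of a weakly reversible network with rates \eqref{eq:rates}. Then $X$ is exponentially ergodic on $\St$ if and only if $\St$ has no traps at infinity. Moreover, the vector $w$ in Definition \ref{def:trap} may be restricted to a finite set that depends only on the network.
\end{thm}

Both implications come from the next proposition, which locates the mass of nearly invariant measures. Given $L\in\{0,L_0\}$ and a cone $F$, define a set of states $\Theta$ as follows. If $L=0$, it consists of the states that are $w$-traps for all $w\in F$. If $L=L_0$, it consists of the states that minimize $w\cdot x$ over their communicating class for all $w\in F$.

\begin{prop}\label{prop:key}
Fix $\theta\in(0,1)$, $L\in\{0,L_0\}$ and $o\in\N^d$. Let $\nu_k$ be finitely supported probability measures on $\N^d$ such that, for some $\varepsilon_k\to0$,
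\begin{equation}\label{eq:near}
(\nu_k\A)(x)\ge-\varepsilon_ke^{-L|\ell(x)|}\nu_k(x)\qquad\text{for all }x\ne o .
\end{equation}
Then, along a subsequence, one of the following holds.
\begin{enumerate}[(a)]
\item Every moment of $\nu_k$ is bounded in $k$.
\item There are a cone $F\ne\{0\}$, a separated sequence $r_k\in F$, and states $x_k\in\Theta$ with $\nu_k(x_k)>0$ and $\ell(x_k)=r_k+O(1)$. Moreover, for every $p>0$,
\begin{equation}\label{eq:conc}
\sum_x\nu_k(x)\,e^{\theta r_k\cdot x+p|\ell(x)-r_k|}\le C_p\sum_{x\in\Theta}\nu_k(x)\,e^{\theta r_k\cdot x}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We pass to subsequences freely and usually omit the index $k$. Constants do not depend on $k$ or on the state.

\medskip\noindent
\textbf{Step 1: Choice of the weights.}
For $v\in\N^d$, define the \emph{height}
\[
b_v(x)=\min_\gamma\ \max_{e\in\gamma}\ v\cdot z(e),
\]
where $\gamma$ ranges over the paths from $x$ to $*$. By considering the first edge of a path, the virtual edge at $x$, and translated paths, we obtain
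\begin{equation}\label{eq:height}
-\max_{y\in\mathcal C}v\cdot y\le b_v(x)-v\cdot x\le L|v|,\qquad b_v(x+t)\le b_v(x)+v\cdot t\quad(t\in\N^d).
\end{equation}

Let $v$ range over the primitive generators of the rays of the fan. Each $r\ge0$ can be written uniquely as $\sum_v\alpha_v(r)v$, with $\alpha_v(r)>0$ for the generators of the cone containing $r$ and $\alpha_v(r)=0$ for the others. The functions $\alpha_v$ are continuous, and are linear with rational coefficients on each cone. Put
\[
\beta_r(x)=\sum_v\alpha_v(r)\big(b_v(x)-v\cdot x\big).
\]
By \eqref{eq:height}, $\beta_r(x)\le L|r|$ and $|\beta_r(x)-\beta_{r'}(x)|\le C|r-r'|$.

Apply Lemma \ref{lem:tilt} to the measures $\nu_k(x)\exp(-(1-\theta)\beta_{\ell(x)}(x))$, and let $r=r_k$ be the resulting sequence. Define
\[
\Delta(x)=|\ell(x)-r|,\qquad\phi(x)=e^{\theta r\cdot x-(1-\theta)\beta_r(x)},\qquad\mu=\frac{\phi\,\nu}{\nu(\phi)} .
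\]
Before normalization, $\mu$ differs from the tilted measure of Lemma \ref{lem:tilt} by a factor between $e^{-C\Delta}$ and $e^{C\Delta}$. Hence
\begin{equation}\label{eq:moments}
\mu(e^{p\Delta})=O(1)\qquad\text{for every }p>0.
\end{equation}

We may assume that all $r_k$ lie in one cone $F$. If $F=\{0\}$, then $\mu=\nu$ and (a) holds. Otherwise let $V$ be the set of generators of $F$. By separation, $\alpha_v:=\alpha_v(r)\to\infty$ for each $v\in V$. For $\bc\in\Z^V$ write $\la\bc\ra=\sum_{v\in V}\alpha_vc_v$, and let $\bb(x)=(b_v(x))_{v\in V}$. Then
\[
\phi(x)=e^{r\cdot x-(1-\theta)\la\bb(x)\ra}.
\]

\medskip\noindent
\textbf{Step 2: Finitely many layers.}
The \emph{tree path} of $x$ is the path from $x$ to $*$ in $\T_F$. By Lemma \ref{lem:tree}(ii), it attains the minimum defining $b_v(x)$ for all $v\in V$ simultaneously. In particular $\bb$ is nonincreasing along it. For $\bc\in\Z^V$ let
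\[
\Omega_\bc=\{x:\bb(x)\le\bc\}\cup\{*\}.
\]
Call an edge $e$ \emph{$\bc$-low} if $v\cdot z(e)\le c_v$ for all $v\in V$ and one of its endpoints lies in $\Omega_\bc$. By the definition of $b_v$, both endpoints then lie in $\Omega_\bc$. The tree path of a state of $\Omega_\bc$ consists of $\bc$-low edges. The \emph{depth} of a $\bc$-low edge is
\[
\la\bc\ra-r\cdot z(e)=\sum_{v\in V}\alpha_v\big(c_v-v\cdot z(e)\big)\ge0 .
\]
If $e$ has an endpoint $x$ with $\bb(x)=\bc$, then by \eqref{eq:height} the integer vector $(c_v-v\cdot z(e))_v$ lies in a fixed finite set, and it is zero if $e$ is virtual. We may assume that the ordering of these finitely many depths is the same for all $k$.

We now define increasing sets $T_j(\bc)\subset\Omega_\bc$, for all $\bc$ at once and independently of $k$. Start from
\[
T_0(\bc)=\Omega_\bc\setminus\{x:\bb(x)=\bc\}.
\]
Say that a $\bc$-low edge \emph{crosses} at stage $j$ if exactly one of its endpoints lies in $T_j(\bc)$. The other endpoint then has $\bb=\bc$. There are two kinds of stage.
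\begin{itemize}
\item \emph{Reaction stage.} Suppose that some reaction edge crosses, for some $\bc$. Let $\delta_j$ be the largest depth of a crossing edge, over all $\bc$; it is attained by a reaction edge. Obtain $T_{j+1}(\bc)$ by adding to $T_j(\bc)$ the starting points of all $\bc$-low reaction edges of depth $\delta_j$ that are \emph{directed into} $T_j(\bc)$.
\item \emph{Virtual stage.} Suppose that only virtual edges cross. Add to each $T_j(\bc)$ the states whose virtual edge is $\bc$-low.
\end{itemize}
Each stage adds at least one state. For a reaction stage this is where weak reversibility enters. A crossing edge of depth $\delta_j$ lies on a directed cycle of $\bc$-low edges of the same depth, and some edge of that cycle enters $T_j(\bc)$.

The construction stops after finitely many stages. Indeed, \eqref{eq:height} and induction on $j$ show that
\[
x\in T_j(\bc)\quad\Longrightarrow\quad x+t\in T_j\big(\bc+(v\cdot t)_v\big)\qquad(t\in\N^d).
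\]
So for each $\mathbf a\in\Z^V$ the sets $\{x:x\in T_j(\mathbf a+(v\cdot x)_v)\}$ are upward closed and increasing in $j$, and they stabilize by Dickson's lemma. A state $x$ can only be added to $T_j(\bb(x))$, so by \eqref{eq:height} only finitely many $\mathbf a$ matter.

When the construction stops, no edge crosses, so $T_j(\bc)=\Omega_\bc$ for all $\bc$. Let $E_j$ be the set of states added at stage $j$. These sets form a finite partition of $\N^d$. Write $E_{<j}=\bigcup_{i<j}E_i$, and let $E^*$ be the union of the $E_j$ over the virtual stages. We claim that
\begin{equation}\label{eq:star}
E^*\subset\Theta,\qquad\text{and}\qquad\beta_r=L|r|\ \text{ on }E^* .
\end{equation}
Let $x$ be added at a virtual stage $j$, and let $\bc=\bb(x)$. Then $c_v=v\cdot x+L|v|$ for all $v\in V$, which gives the second assertion. No reaction edge crosses, so the tree path of $x$ stays outside $T_j(\bc)$ until it reaches a root $x'$. Thus $c_v=b_v(x')=v\cdot x'+L|v|$. It follows that, for all $w\in F$, we have $w\cdot x'=w\cdot x$, and $x$ is joined to $x'$ by reaction edges with $w\cdot z(e)\le w\cdot x+L|w|$. Lemma \ref{lem:tree}(iii) now gives $x\in\Theta$.

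\medskip\noindent
\textbf{Step 3: A test function for each reaction stage.}
Fix a reaction stage $j$. Let $S(\bc)$ be the set of states whose tree path first meets $\Omega_\bc$ at a point outside $T_j(\bc)$, and put
\[
U_j=\sum_{\bc\in\Z^V}e^{\theta\la\bc\ra-\delta_j}\,1_{S(\bc)} .
\]
If $x\in S(\bc)$, then $\bc\le\bb(x)$. Summing geometric series, we get for large $k$
\begin{equation}\label{eq:Ubound}
0\le U_j(x)\le2e^{\theta\la\bb(x)\ra}\le2e^{L|r|}\phi(x).
\end{equation}
We claim that, uniformly in the state,
\begin{equation}\label{eq:drift}
\A U_j\le\phi\Big[e^{C(1+\Delta)}\big(1_{E_{<j}}+o(1)\big)-e^{-C(1+\Delta)}1_{E_j}\Big].
\end{equation}

For the negative term, let $x\in E_j$ and $\bc=\bb(x)$. An edge $f$ with $r\cdot z(f)=\la\bc\ra-\delta_j$ leads from $x\in S(\bc)$ into $T_j(\bc)$, which is disjoint from $S(\bc)$. By \eqref{eq:compare}, the pair $(f,\bc)$ contributes at most $-e^{-C(1+\Delta(x))}\phi(x)$ to $\A U_j(x)$. We discard all other negative contributions.

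A positive contribution comes from a reaction edge $f$ leading from $x\notin S(\bc)$ into $S(\bc)$. The path in $\T_F$ between the endpoints of $f$ contains an edge $e$ with exactly one endpoint in $S(\bc)$. If a tree edge has an endpoint outside $\Omega_\bc$, then the tree paths of its two endpoints first meet $\Omega_\bc$ at the same point. Therefore both endpoints of $e$ lie in $\Omega_\bc$. So $e$ is $\bc$-low and crosses at stage $j$, and its depth is at most $\delta_j$. Put
\[
m_v=v\cdot\big(z(f)-z(e)\big),\qquad\bn=\bc+\bm-\bb(x).
\]
By Lemma \ref{lem:tree}(ii), $\bm\ge0$. The same lemma, applied to the part of the path between $x$ and $e$, gives
\[
b_v(x)\le\max\{c_v,\,v\cdot z(f)\}\le c_v+m_v ,
\]
so $\bn\ge0$ as well. Since $r\cdot z(f)\ge\la\bc\ra-\delta_j+\la\bm\ra$, the contribution of $(f,\bc)$ is at most
\[
e^{C(1+\Delta(x))}\,e^{r\cdot x-(1-\theta)\la\bc\ra-\la\bm\ra}
=e^{C(1+\Delta(x))}\,\phi(x)\,e^{-\theta\la\bm\ra-(1-\theta)\la\bn\ra}.
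\]
For fixed $x$ and $f$, the pair $(\bm,\bn)$ determines $\bc$. The sum of the last factor over all nonzero $(\bm,\bn)\in\N^V\times\N^V$ is $o(1)$, because every $\alpha_v\to\infty$. If $\bm=\bn=0$, then $\bc=\bb(x)$, and $x\notin S(\bc)$ means that $x\in E_{<j}$. The number of edges leaving $x$ is bounded, so \eqref{eq:drift} follows.

\medskip\noindent
\textbf{Step 4: Conclusion.}
Multiply \eqref{eq:near} by $U_j$ and sum, using $(\nu\A)(o)\ge-q_o\nu(o)$ at $o$. With \eqref{eq:Ubound} this gives
\[
\frac{\nu(\A U_j)}{\nu(\phi)}\ge-2\varepsilon_k\,\mu(e^{L\Delta})-2q_o\,e^{L|r|}\mu(o).
\]
The right side is $o(1)$ by \eqref{eq:moments}, since $\Delta(o)=|r|+O(1)\to\infty$. By \eqref{eq:drift} and \eqref{eq:moments}, for each reaction stage $j$,
\[
\mu\big(e^{-C\Delta}1_{E_j}\big)\le C'\mu\big(e^{C\Delta}1_{E_{<j}}\big)+o(1).
\]
Two applications of the Cauchy--Schwarz inequality with \eqref{eq:moments} show that $\mu(E_{<j})\to0$ implies $\mu(E_j)\to0$. If $\mu(E^*)$ tended to zero along a subsequence, then by induction every $\mu(E_j)$ would too, which is impossible. Hence $\liminf\mu(E^*)>0$.

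By \eqref{eq:moments}, there is therefore a state $x_k\in E^*$ with $\nu_k(x_k)>0$ and $\Delta(x_k)=O(1)$. Finally, $\phi(x)\ge e^{\theta r\cdot x-(1-\theta)L|r|}$ for all $x$, with equality on $E^*$ by \eqref{eq:star}. So \eqref{eq:conc} follows from $\mu(e^{p\Delta})\le C_p\,\mu(E^*)$.
\end{proof}

We need the recurrence theorem of \cite{CC,PDZL}, in the form with variable $\kappa$ given in \cite{CC}. It follows quickly from the proposition, so we include a proof.

\begin{cor}[\cite{CC,PDZL}]\label{cor:rec}
The chain is non-explosive and positive recurrent on every communicating class.
\end{cor}

\begin{proof}
Let $\St$ be an infinite class, let $o\in\St$, and take finite sets $A_k\uparrow\St$ containing $o$. Let $g_k(x)$ be the mean time spent at $x$ by the chain started at $o$, before it leaves $A_k$. Then $g_k\A=-1_{\{o\}}$ on $A_k$, and $g_k\A\ge0$ elsewhere. Apply Proposition \ref{prop:key} to $\nu_k=g_k/|g_k|$ with $L=L_0$. Case (b) would give $r_k\cdot x_k\le r_k\cdot o$, which is incompatible with $\ell(x_k)=r_k+O(1)$ and $|r_k|\to\infty$.

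So the moments of $\nu_k$ are bounded. Consequently $1/|g_k|=\sum_x\nu_k(x)q(x,A_k^c)\to0$. A limit point $\pi$ of $\nu_k$ is then a probability measure with $\pi\A=0$ and $\sum_x\pi(x)q_x<\infty$. The jump chain thus has a finite invariant measure and is recurrent. Hence $X$ does not explode, and $\pi$ is stationary.
\end{proof}

\subsection{Proof of the main result}

Finite classes are exponentially ergodic and have no traps at infinity. So let $\St$ be infinite, and fix $o\in\St$.

\subsubsection{Without traps the chain is exponentially ergodic}

For a finite set $A\subset\St$ containing $o$, let $-\lambda_A$ be the Perron--Frobenius eigenvalue of the matrix $\big(q(x,x')-1_{\{x=x'=o\}}\big)_{x,x'\in A}$. Let $\nu_A$ be a corresponding left eigenvector that is a probability measure. Then $\nu_A\A=-\lambda_A\nu_A+\nu_A(o)1_{\{o\}}$ on $A$, and $\nu_A\A\ge0$ elsewhere. The total mass of $\nu_A\A$ is zero, so
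\begin{equation}\label{eq:QSD}
\nu_A(o)\le\lambda_A,\qquad-\lambda_A\nu_A\le\nu_A\A\le\lambda_A .
\end{equation}
Let $\lambda_0=\inf_A\lambda_A\ge0$.

Suppose first that $\lambda_0>0$. The diagonal entries of a nonnegative matrix are at most its spectral radius. Letting $A\uparrow\St$, we obtain
\[
\mathbb E_o\Big[\exp\Big(-\int_0^t1_{\{X(s)=o\}}\,ds\Big);\ X(t)=o\Big]\le e^{-\lambda_0t}.
\]
Multiply by $e^{\lambda t}$ with $0<\lambda<\lambda_0$, integrate in $t$, and keep only the second sojourn at $o$. The first two holding times at $o$ and the duration $\sigma$ of the excursion between them are independent, so $\mathbb E\,e^{\lambda\sigma}<\infty$. By Corollary \ref{cor:rec} and Lemma \ref{lem:classical}, $X$ is exponentially ergodic.

It remains to show that $\lambda_0=0$ produces traps at infinity. Choose $A_k$ with $\lambda_{A_k}\to0$, and let $\nu_k=\nu_{A_k}$. By \eqref{eq:QSD}, $\nu_k(o)\to0$ and
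\[
\nu_k(x)q(x,x')\le\lambda_{A_k}+q_{x'}\nu_k(x')\qquad(x\ne x').
\]
By irreducibility, $\nu_k(x)\to0$ for every $x$. Hence Proposition \ref{prop:key}, with $L=0$ and $\theta=1/2$, is in case (b).

Let $w$ be the sum of the primitive generators of $F$; there are finitely many such vectors. The states $x_k\in\St$ are $w$-traps. Let $I=\{i:w_i>0\}$. By Lemma \ref{lem:tree}(i) and separation, $x_{k,i}\to\infty$ for $i\in I$, and the other coordinates are bounded. We may assume that $x_k$ is nondecreasing and is constant off $I$. Every state that agrees with $x_1$ off $I$ lies below some $x_k$, and so is a $w$-trap. We must find such states in $\St$ with the right orders of magnitude.

Let $P$ be the set of $u\in\N^d$ supported in $I$ with $x_1+u\in\St$. Translation of paths shows that $P$ is closed under sums, and under differences that are nonnegative. Hence $P$ is generated by its finitely many minimal nonzero elements $u^1,\dots,u^s$. Put
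\[
\omega_h=\min\{w_i:u^h_i>0\},\qquad x^{(n)}=x_1+\sum_{h=1}^sn^{\omega_h}u^h\in\St .
\]
Clearly $x^{(n)}_i=O(n^{w_i})$. For the lower bound, fix $i\in I$ and write $x_k-x_1=\sum_ha_{k,h}u^h$ with $a_{k,h}\in\N$. Along a subsequence there is one index $h$ with $u^h_i>0$ and $a_{k,h}\ge c\,x_{k,i}$, for some $c>0$. Whenever $u^h_j>0$, we then have $r_{k,j}\ge r_{k,i}-O(1)$. By separation $r_{k,j}\ge r_{k,i}$ for large $k$, and so $w_j\ge w_i$. Thus $\omega_h=w_i$ and $x^{(n)}_i\ge n^{w_i}$. The states $x^{(n)}$ are therefore traps at infinity. \qed

\subsubsection{Traps prevent exponential ergodicity}

Let $w$ and $x^{(n)}$ be as in Definition \ref{def:trap}. Suppose, for a contradiction, that $W$ and $\lambda$ satisfy Lemma \ref{lem:classical}(iii).

\medskip\noindent
\textbf{Step 1: The restricted chain.}
Put $c_n=w\cdot x^{(n)}$, and fix an integer $K\ge1$ with $w\cdot y\le K$ for all complexes $y$. Suppress all edges with $w\cdot z(e)>c_n$. Let $\A_n$ be the resulting generator, $D_n$ the communicating class of $x^{(n)}$ under $\A_n$, and $\rho_n(x)$ the total suppressed rate at $x$. Since $x^{(n)}$ is a trap,
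\[
c_n\le w\cdot x\le c_n+K\qquad(x\in D_n).
\]
In particular $o\notin D_n$ for large $n$.

All these restricted chains come from one weakly reversible network with an extra species. Replace each complex $y$ by $(y,K-w\cdot y)$, and each $x\in D_n$ by $\hat x=(x,c_n+K-w\cdot x)$. A reaction with source $y\le x$ can occur at $\hat x$ exactly when $w\cdot(x-y)\le c_n$. The extra count is at most $K$, so its mass-action factor can be cancelled by a bounded change of $\kappa$. Hence Corollary \ref{cor:rec} and Proposition \ref{prop:key} apply to the restricted chains. Let $L_0$ be the constant of the extended network.

For any $\eta_n>0$ there is a finitely supported probability measure $\nu_n$ on $D_n$ with
\begin{equation}\label{eq:source}
\nu_n\A_n\ge-\eta_n\,\nu_n(x^{(n)})\,1_{\{x^{(n)}\}} .
\end{equation}
If $D_n$ is finite, take the stationary distribution. Otherwise take the normalized mean occupation measure, starting from $x^{(n)}$, up to the exit time from a large finite set. By recurrence, the mean time spent at $x^{(n)}$ can be made larger than $1/\eta_n$. We choose $\eta_n$ so small that $\eta_n\ln W(x^{(n)})\to0$ and \eqref{eq:near} holds with $L=L_0$.

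We use the logarithm of $W$ as a test function, as in \cite{DV}. On $D_n$,
\[
\A_n\ln W\le\frac{\A_nW}{W}\le\frac{\A W}{W}+\rho_n\le-\lambda+\rho_n .
\]
Integrating against $\nu_n$ and using \eqref{eq:source}, we obtain
\begin{equation}\label{eq:contra}
\liminf_{n\to\infty}\nu_n(\rho_n)\ge\lambda .
\end{equation}

\medskip\noindent
\textbf{Step 2: Identification of the weights.}
Apply Proposition \ref{prop:key} to the measures $\nu_n$, with $L=L_0$ and $\theta=1-1/(2K)$. Case (a) is impossible because $c_n\to\infty$. In case (b), the weight of the extra species is bounded, and so is zero for large $n$. We obtain a separated sequence $r_n\in\R^d_{\ge0}$, and states $x'_n$ that minimize $r_n\cdot x$ over $D_n$, with $\ell(x'_n)=r_n+O(1)$.

We claim that $r_n-w\ln n$ is bounded. Suppose not. Pass to a subsequence on which $x'_n$ is nondecreasing, $w\cdot x'_n-c_n$ is constant, and each coordinate of $r_n-w\ln n$ is bounded or tends to $\pm\infty$, with at least one unbounded. Fix a large index $m$ in this subsequence, and let $u=x'_m-x^{(m)}$. Then $u_i>0$ in the coordinates that tend to $+\infty$, and $u_i<0$ in those that tend to $-\infty$. Hence
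\[
(r_n-w\ln n)\cdot u\to+\infty .
\]
On the other hand, $w\cdot u\ge0$ because $x'_m\in D_m$. Take a path from $x'_m$ to $x^{(m)}$ with $w\cdot z(e)\le c_m$, and translate it by $x'_n-x'_m$. The new path has $w\cdot z(e)\le c_n$, so $x'_n-u\in D_n$. By minimality, $r_n\cdot u\le0$. Thus $(r_n-w\ln n)\cdot u\le0$, a contradiction.

It follows that $u\cdot r_n$ is bounded, hence eventually zero, for every rational $u$ orthogonal to $w$. Therefore $r_n=a_nw$ for large $n$, with $a_n=\ln n+O(1)$.

\medskip\noindent
\textbf{Step 3: The suppressed flux is small.}
The minimizers of $r_n\cdot x$ on $D_n$ have $w\cdot x=c_n$. So \eqref{eq:conc} gives
\[
\sum_x\nu_n(x)\,e^{\theta a_n(w\cdot x-c_n)+p|\ell(x)-r_n|}\le C_p .
\]
A suppressed edge has $w\cdot z(e)\ge c_n+1$, and $(1-\theta)(w\cdot x-c_n)\le1/2$ on $D_n$. By \eqref{eq:compare},
\[
\rho_n(x)\le e^{C(1+|\ell(x)-r_n|)}\,e^{\theta a_n(w\cdot x-c_n)}\,e^{-a_n/2}.
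\]
Hence $\nu_n(\rho_n)=O(n^{-1/2})$ along the subsequence, contradicting \eqref{eq:contra}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Applications and examples}\label{sec:appl}

\subsection{Conditions that can be read from the reaction graph}

\begin{cor}\label{cor:graph}
A weakly reversible network with rates \eqref{eq:rates} is exponentially ergodic on every communicating class in each of the following cases.
\begin{enumerate}[(i)]
\item The species can be ordered so that, for each $i$, there is a complex $y$ made only of species preceding $X_i$ such that $y$ and $y+X_i$ lie in the same linkage class. This includes every open network, with $y=\emptyset$.
\item The network has one linkage class, and $|y|\le2$ for all complexes $y$.
\end{enumerate}
\end{cor}

Case (i) contains the networks of \cite[Corollaries 3.3 and 3.5]{ACFK}, and does not assume complex balance.

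\begin{proof}
Suppose that $x^{(n)}$ are $w$-traps at infinity. Let $I=\{i:w_i>0\}$, and let $x=x^{(n)}$ with $n$ large. At a state $x'$, any complex $y\le x'$ can be exchanged for any complex of its linkage class, along edges with remainder $x'-y$.

(i) Let $X_i$ be the first species with $w_i>0$. The earlier species have weight zero. They can be produced one after another, in any quantity, along edges with $w\cdot z(e)=w\cdot x$. After that, one molecule of $X_i$ can be removed along allowed edges. So $x$ is not a trap.

(ii) Let $m=\min_yw\cdot y$. Call a complex \emph{heavy} if its weight exceeds $m$, and \emph{light} otherwise. No trap lies above a heavy complex, because that complex could be exchanged for a light one. Since the coordinates of $x$ in $I$ are large, every heavy complex has the form $X_i+X_j$ with $i\in I$, $j\notin I$ and $x_j=0$. Let $J$ be the set of the indices $j$ that occur in this way. The class is infinite, so $x=z+y$ for some complex $y$, which must be light.

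No light complex $y'$ contains a species $X_j$ with $j\in J$. Otherwise $z+y'$ would be a trap lying above a heavy complex.

Next, suppose that $X_i+X_j$ and $X_{i'}+X_j$ are heavy, with $j\in J$ and $w_{i'}>w_i$. From $x$ we can move to $z+e_i+e_j$, and then exchange $X_{i'}+X_j$ for $y$. The second remainder is $z+e_i-e_{i'}$, so all edges used are allowed. The final state has smaller weight than $x$, which is impossible. So the heavy complexes containing $X_j$ have a common weight $m_j$.

The vector $w'=w-\sum_{j\in J}(m_j-m)e_j$ therefore gives every complex the weight $m$. Hence $w'\cdot x$ is constant on the class. But $w'\cdot x^{(n)}=w\cdot x^{(n)}+O(1)\to\infty$, a contradiction.
\end{proof}

\subsection{Complex-balanced networks and the spectral gap}

A mass-action system is \emph{complex-balanced} if, for some $c\in\R^d_{>0}$, the weights $\kappa_{y\to y'}c^y$ form a circulation on the reaction graph. The network is then weakly reversible, and $\pi(x)\propto\prod_ic_i^{x_i}/x_i!$ on each class \cite{ACK}. Define
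\[
\mathcal E(f)=\frac12\sum_{x\ne x'}\pi(x)q(x,x')\big(f(x')-f(x)\big)^2,\qquad\gap=\inf_f\frac{\mathcal E(f)}{\mathrm{Var}_\pi(f)},
\]
where $f$ ranges over the bounded nonconstant functions.

\begin{thm}\label{thm:CB}
On a communicating class $\St$ of a complex-balanced system, the following are equivalent.
\begin{enumerate}[(i)]
\item $\St$ has no traps at infinity.
\item $X$ is exponentially ergodic.
\item $\gap>0$.
\item $X$ is exponentially ergodic in $L^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} shows that (i) and (ii) are equivalent. That (iii) implies (iv) is \cite[Theorem 2.3]{ACFK}. That (iv) implies (ii) follows from $\pi(x)^{1/2}|f(x)|\le\|f\|_{L^2(\pi)}$.

Assume (ii), and take $W$ and $\lambda$ from Lemma \ref{lem:classical}. Let $f\ge0$ be bounded with $f(o)=0$. Then
\begin{equation}\label{eq:hardy}
\lambda\,\pi(f^2)\le\sum_{x\ne x'}\pi(x)q(x,x')f(x)^2\Big(1-\frac{W(x')}{W(x)}\Big).
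\end{equation}
The sum converges absolutely, because $\sum_x\pi(x)q_x<\infty$ and $\A W\le0$ off $o$.

The stationary flux along $(z,y\to y')$ is a function of $z$ times $\kappa_{y\to y'}c^y$. So the flux is a positive combination of directed cycles $(x_1,\dots,x_m)$ with $m\le|\mathcal C|$. On one such cycle put $f_i=f(x_i)$, $a=\max f_i$, $b=\min f_i$ and $G=(\prod_if_i^2)^{1/m}$. By the arithmetic--geometric mean inequality, the cycle contributes at most $\sum_if_i^2-mG$ to \eqref{eq:hardy}, per unit of flux. We have
\[
\sum_if_i^2-mG\le m(a-b)^2\le m^2\sum_i(f_{i+1}-f_i)^2 .
\]
The first inequality is trivial if $b=0$. Otherwise, average the inequality $f_i^2\le a^2+b^2-a^2b^2/f_i^2$ over $i$, and use $\frac1m\sum_i f_i^{-2}\ge1/G$ and $G+a^2b^2/G\ge2ab$.

Summing over the cycles gives $\lambda\,\pi(f^2)\le2|\mathcal C|^2\mathcal E(f)$. For a general bounded $f$, apply this to $|f-f(o)|$. We obtain $\gap\ge\lambda/(2|\mathcal C|^2)$.
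\end{proof}

\subsection{Key examples}

\begin{example}
Neither hypothesis of Corollary \ref{cor:graph}(ii) can be dropped. The second network of Example \ref{ex:motivation} is bimolecular, has two linkage classes, and has traps at infinity. The cycle
\[
\emptyset\to X_1+X_2\to3X_1+2X_2\to\emptyset,
\]
which is of the kind studied in \cite{FKY,KK}, has one linkage class. Its states $(n,0)$ communicate, through $(n,0)\to(n+1,1)\to(n+2,2)\to(n-1,0)$. For $w=(1,0)$, the allowed edges lead from $(n,0)$ only to $(n+1,1)$ and $(n+3,2)$. So this network is not exponentially ergodic for any rate constants. \hfill$\triangle$
\end{example}

Our last example shows that, unlike \eqref{eq:TV}, convergence in $L^2$ can depend on the rate constants.

\begin{example}\label{ex:L2}
Consider the network
\begin{gather*}
\emptyset\rightleftarrows A,\qquad G_0\rightleftarrows G_1+A,\qquad G_1\rightleftarrows G_2,\\
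G_2\rightleftarrows G_2+B,\qquad G_2+A\rightleftarrows G_2+A+B .
\end{gather*}
The reaction $G_2+A\to G_2+A+B$ has rate constant $\kappa$, and all other constants equal $1$. We take the class with exactly one molecule of type $G$. Its states are $(a,g,b)$, where $a$ and $b$ count $A$ and $B$, and $g\in\{0,1,2\}$.

There are no traps at infinity. A weight $w$ as in Definition \ref{def:trap} vanishes on $G_0,G_1,G_2$. If $w_A>0$, use $A\to\emptyset$. Otherwise move to $g=2$, which does not change the weight, and remove a $B$. So the chain is exponentially ergodic for every $\kappa$. For $\kappa=1$ it is complex-balanced, and \eqref{eq:L2} holds. We show that for $\kappa=2$ the operator $P_t-\pi$ has norm $1$ on $L^2(\pi)$ for every $t$.

The pair $Y=(a,g)$ is itself a Markov chain. In stationarity, given the path of $Y$, the count $b$ is Poisson with mean $M\in[1,2]$, where
\[
\dot M=1_{\{g=2\}}\big[1+2a-(1+a)M\big].
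\]
Given any current value $y$ of $Y$, the essential supremum of $M$ is $2$. Indeed, $Y$ may stay for a long time at $(a,2)$ with $a$ large, and then move quickly to $y$. Since $N!\,\pi(y,N)=\mathbb E[e^{-M}M^N;Y=y]$, it follows that
\begin{equation}\label{eq:ratio}
N\pi(y,N)/\pi(y,N-1)\to2\qquad\text{as }N\to\infty.
\end{equation}

Let $S_N=\{g\ne2,\ b=N\}$. The stationary fluxes into and out of $S_N$ are equal, and their common value is
\[
\Phi_N=\pi(g=2,\ b=N)=\pi(g=1,\ b=N).
\]
For fixed $a$, the balance equation at $(a,2,N)$ reads
\[
\big[(1+a)N+O(1)\big]\pi(a,2,N)=(1+2a)\pi(a,2,N-1)+(1+a)(N+1)\pi(a,2,N+1)+O(\Phi_N).
\]
By \eqref{eq:ratio}, this gives $(N/2+o(N))\,\pi(a,2,N)=O(\Phi_N)$. So under the entrance distribution of $S_N$, the count $a$ tends to infinity in probability.

Starting from $(a,1)$, the time for $Y$ to reach $g=2$ tends to infinity in probability as $a\to\infty$. Indeed, on a bounded time interval $a$ stays large with high probability, and the number of visits to $g=1$ is tight. Each visit ends at $g=2$ with probability at most $1/(1+\min a)$. Hence the mean sojourn time in $S_N$, which is $\pi(S_N)/\Phi_N$, tends to infinity. Since
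\[
\la1_{S_N},P_t1_{S_N}\ra_{L^2(\pi)}\ge\pi(S_N)-t\Phi_N\qquad\text{and}\qquad\pi(S_N)\to0,
\]
the norm of $P_t-\pi$ is $1$. \hfill$\triangle$
\end{example}

\appendix

\section{Proof of Lemma \ref{lem:tree}}\label{app:tree}

We follow the compactness proof of the existence of universal Gr\"obner bases \cite{Sik}. Call a total order $\prec$ on the edges of the enlarged graph \emph{admissible} if it is invariant under translation and $e\prec e+t$ for all nonzero $t\in\N^d$. By Dickson's lemma, an admissible order is a well-order.

Let $\T_\prec$ be the set of edges that are not the largest edge of any cycle. It contains no cycle. By induction along $\prec$, the endpoints of each edge $f$ are joined in $\T_\prec$ by a path of edges $e\preceq f$. So $\T_\prec$ is a spanning tree.

The complement of $\T_\prec$ is closed under translation. By Dickson's lemma, it consists of the translates of the largest edges of finitely many cycles. If another admissible order $\prec'$ agrees with $\prec$ on these cycles, then $\T_{\prec'}\subset\T_\prec$. Both are spanning trees, so they are equal.

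The admissible orders form a compact set under pointwise convergence, so finitely many such neighborhoods cover it. We obtain one finite family $\mathcal Z$ of cycles with the following property. For every admissible order, the complement of $\T_\prec$ consists of the translates of the largest edges of the cycles in $\mathcal Z$. In particular, $\T_\prec$ depends only on how $\prec$ ranks the edges within each cycle of $\mathcal Z$.

For $r\ge0$ and $L\in\N$, define an admissible order $\prec_{r,L}$ by comparing the values $r\cdot z(e)$. Break ties first by placing reaction edges before virtual edges, then by the lexicographic order of $z(e)$, and finally by a fixed order of the reactions.

Cut $\R^d_{\ge0}$ by the hyperplanes $r_i=0$, $r_i=r_j$ and $r\cdot(z(e)-z(f))=0$, where $e$ and $f$ lie on a common cycle of $\mathcal Z$. Refine the result to a rational simplicial fan. The tree of $\prec_{r,L}$ is then the same for all $r$ in a cone $F$; call it $\T_F$. Property (i) is clear. Property (ii) holds for $v\in F$ by construction, and for $v\in\overline F$ by continuity.

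For (iii), let $x$ be a root and $w\in F$. Suppose that a path of reaction edges joins $x$ to a state $x'$ with $w\cdot x'<w\cdot x$. Together with the virtual edges at $x$ and $x'$, it forms a cycle. If $L=0$ and $w\cdot z(e)\le w\cdot x$ along the path, then the virtual edge at $x$ is the largest edge of this cycle. This is impossible, so $x$ is a $w$-trap.

Now let $L_0\ge1$ bound all coordinates of the remainders of the reaction edges in $\mathcal Z$. Let $\prec'$ be the admissible order that places all reaction edges before all virtual edges, and otherwise agrees with $\prec_{w,L_0}$. The two orders agree on the cycles of $\mathcal Z$, so they have the same tree. Under $\prec'$, the virtual edge at $x$ is the largest edge of the above cycle, whatever the path. Hence for $L=L_0$ no such $x'$ exists. \qed

\section{Proof of Lemma \ref{lem:tilt}}\label{app:tilt}

We omit the index $k$ and pass to subsequences freely. The function
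\[
\Lambda(r)=\ln\sum_x\nu(x)e^{\theta r\cdot x}
\]
is smooth, convex and nondecreasing on $\R^d$. It suffices to find a separated sequence $r$ such that, for each $i$ and some constants $c,C>0$,
\begin{align}
&\Lambda(r+e_i)-\Lambda(r)\le Ce^{r_i},\label{eq:up}\\
&r_i=0\quad\text{or}\quad\Lambda(r)-\Lambda(r-e_i)\ge ce^{r_i}.\label{eq:down}
\end{align}
Indeed, \eqref{eq:up} and Jensen's inequality give $\mu(\exp(\theta x_ie^{-r_i}))\le e^C$. This bounds all positive moments of $(x_i+1)e^{-r_i}$. If $r_i\neq0$, then \eqref{eq:down} and Markov's inequality give
\[
\mu\big(\theta x_i\le ce^{r_i}/2\big)\le\exp(-ce^{r_i}/2),
\]
which bounds all negative moments. If $r_i=0$, these are at most $1$. H\"older's inequality then gives the lemma.

We start with all coordinates of $r$ large and equal, lower them together, and freeze them in groups. At the start of a round we have the following data.
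\begin{itemize}
\item There is a nonempty set $J$ of unfrozen coordinates.
\item The frozen values $r_i$, $i\notin J$, form a separated sequence. Let $\mathcal W$ be their rational span, a set of sequences indexed by $k$.
\item There is a level $T\to\infty$ such that the function $G(s)=\Lambda(r_{J^c},s\one_J)$ satisfies
\begin{equation}\label{eq:inv}
G(T)-G(T-1)=o(e^T).
\end{equation}
\end{itemize}
In the first round $J=\{1,\dots,d\}$ and $\mathcal W=\{0\}$. Since each $\nu_k$ has finite support, \eqref{eq:inv} holds if $T$ grows fast enough.

\medskip\noindent
\textbf{Step 1: A level at which $G'$ has the right size.}
Let $h=\ln(1+G')$, which is continuous, nonnegative and nondecreasing. By convexity and \eqref{eq:inv}, there is a sequence $g\to\infty$ with $h(T-1)\le T-4g$. Call $t\in[0,T-1]$ \emph{good} if
\[
h(s)\ge2s-t\qquad\text{for all }s\in[t-g,t].
\]
The good points form a closed set containing $0$. Let $t_0$ be the largest one. Then $t_0\le h(t_0)\le T-4g$.

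First, $h(s)\le s+g$ for $s\in[t_0,T-1]$, since otherwise $s+g$ would be good. So $G'(s)\le\min\{e^{s+g},e^{T-4g}\}$ on this interval, and
\begin{equation}\label{eq:cost}
G(T-1)-G(t_0)\le(1+5g)e^{T-4g}=o(e^T).
\end{equation}

Second, $h(t_0+u)\le t_0+2u$ for $0<u\le g$. Suppose not, and put $t'=t_0+2u<h(t_0+u)\le T-4g$. For $s\in[t'-g,t']$ there are three cases.
\begin{itemize}
\item If $s\ge t_0+u$, then $h(s)>t'\ge2s-t'$.
\item If $t_0\le s<t_0+u$, then $h(s)\ge t_0>2s-t'$.
\item If $s<t_0$, then $h(s)\ge2s-t_0>2s-t'$.
\end{itemize}
So $t'$ is good, contrary to the choice of $t_0$. Together with the goodness of $t_0$, and the continuity and monotonicity of $h$, this shows that
\begin{equation}\label{eq:lip}
|h(t_0+u)-t_0|\le2|u|\qquad\text{for }|u|\le g .
\end{equation}

\medskip\noindent
\textbf{Step 2: Separation.}
If $t_0-\omega$ is bounded along a subsequence for some $\omega\in\mathcal W$, pass to that subsequence and put $t=\omega$. Otherwise $|t_0-\omega|\to\infty$ for every $\omega\in\mathcal W$, and we put $t=t_0$. In both cases, adjoining $t$ to the frozen values keeps them separated. Also $t\le T-1$ for large $k$, and either $t=0$ or $t\to\infty$. Since $t-t_0=O(1)$, the estimates \eqref{eq:inv}, \eqref{eq:cost} and \eqref{eq:lip} give
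\begin{equation}\label{eq:three}
G(T)-G(t)=o(e^T),\qquad G(t+1)-G(t)=O(e^t).
\end{equation}
If $t\to\infty$, then \eqref{eq:lip} also gives $G(t)-G(t-1)\ge ce^t$ for some $c>0$.

\medskip\noindent
\textbf{Step 3: Freezing.}
If $t=0$, set $r_i=0$ for all $i\in J$ and stop. For these coordinates \eqref{eq:up} follows from \eqref{eq:three}, and \eqref{eq:down} is trivial.

If $t\to\infty$, let $\rho=(r_{J^c},t\one_J)$. Choose $J'\subset J$ maximal with the property that, along some subsequence,
\[
\Lambda(\rho)-\Lambda(\rho-\one_{J'})=o(e^t),
\]
and pass to that subsequence. By Step 2, $J'\ne J$. Freeze $r_i=t$ for $i\in J\setminus J'$. If $J'$ is empty, stop. Otherwise start a new round with $J'$ and $T=t$; condition \eqref{eq:inv} holds by the choice of $J'$. The process ends after at most $d$ rounds.

It remains to check \eqref{eq:up} and \eqref{eq:down} for $i\in J\setminus J'$ and the final vector $r$. All later levels are at most $t-1$, so $r\le\rho-\one_{J'}$. The first estimate in \eqref{eq:three}, applied to the later rounds, gives $\Lambda(r)=\Lambda(\rho)-o(e^t)$. By monotonicity,
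\begin{align*}
\Lambda(r+e_i)-\Lambda(r)&\le G(t+1)-G(t)+o(e^t)=O(e^t),\\
\Lambda(r)-\Lambda(r-e_i)&\ge\Lambda(\rho)-\Lambda(\rho-\one_{J'\cup\{i\}})-o(e^t)\ge ce^t ,
\end{align*}
where the last inequality holds for some $c>0$ by the maximality of $J'$. \qed

\end{document}
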